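\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb Z}
\newcommand\cR{\mathcal R}
\newcommand\capa{\operatorname{cap}}

\begin{document}

\title{An approximate conjugacy theorem\\ for infinite measure preserving actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the free infinite measure preserving actions of $\ZZ^d$, of polycyclic groups, and of all groups with a controlled F\o lner sequence, up to conjugacy with an error of arbitrarily small measure. Every action splits into a parabolic part and a hyperbolic part, and the conjugacy class of the latter is a complete invariant. For groups of polynomial growth we then identify the splitting in terms of the growth of ergodic sums.
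\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma$ be an infinite group with a finite symmetric generating set $S$, word length $|g|$ and balls $B_n=\{g:|g|\le n\}$. By an \emph{action} we mean a measure preserving action $x\mapsto\alpha^gx$ of $\Gamma$ on a standard non-atomic $\sigma$-finite measure space $(X,\lambda)$. It is \emph{infinite} if $\lambda(X)=\infty$. The distance between two actions on the same space is
$$d(\alpha,\beta)=\sum_{s\in S}\lambda\big(\{x:\alpha^sx\ne\beta^sx\}\big)\in[0,\infty].$$
Two actions, on possibly different spaces, are \emph{approximately conjugate}, written $\alpha\approx\beta$, if for every $\epsilon>0$ there is a measure preserving isomorphism $\Psi$ with $d(\alpha,\Psi^{-1}\beta\Psi)<\epsilon$. This is an equivalence relation, and it does not depend on $S$.

In finite measure, approximate conjugacy of amenable actions is well understood. In infinite measure the error must be small in absolute terms, and the situation is quite different. We first recall what is known in each case.

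\subsection{The Rokhlin lemma in finite measure}

Rokhlin's lemma implies that any two aperiodic probability preserving transformations are approximately conjugate. The quasi-tilings of Ornstein and Weiss \cite{OW87} give the same conclusion for free probability preserving actions of any amenable group. Elek \cite{El12} extended this to hyperfinite actions of arbitrary countable groups, where the distribution of the stabilizers is the only invariant. Thus no dynamical property of a free amenable action survives approximate conjugacy in finite measure.

\subsection{The classification problem in infinite measure}

Hoareau and Le Ma\^itre \cite{HL26} recently studied the relation for a single infinite measure preserving transformation, under the name $\lambda$-approximate conjugacy. They showed that stabilizers no longer suffice, because dissipativity has to be taken into account. In \cite[\S4]{HL26} they turn to groups other than $\ZZ$, and this leads to the following problem.

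\begin{question}\label{q:main}
When are two free infinite actions of an amenable group approximately conjugate?
\end{question}

They ask in particular whether it is enough that both actions be \emph{elementwise conservative}, meaning that each group element acts conservatively. To our knowledge no classification has been available for any group which is not virtually cyclic, including $\ZZ^2$.

\subsection{A potential-theoretic approach to the classification}

We answer Question \ref{q:main} by replacing the Hopf decomposition with one defined by capacities. For sets $E,A\subset X$ of finite measure put
$$b(E)=\sum_{s\in S}\lambda\big(\{x\in E:\alpha^sx\notin E\}\big),\qquad \capa(A)=\inf\{b(E):A\subset E,\ \lambda(E)<\infty\}.$$
The \emph{parabolic part} $X_p$ is the essential union of the sets of zero capacity, and its complement $X_h$ is the \emph{hyperbolic part}. Both are invariant (Lemma \ref{lem:cap}), and we denote the restrictions of $\alpha$ to them by $\alpha_p$ and $\alpha_h$. We call $\alpha$ parabolic if $X=X_p$ and hyperbolic if $X=X_h$, modulo null sets. The terms are borrowed from the theory of $1$-capacity on manifolds.

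\begin{defn}\label{def:controlled}
A \emph{controlled F\o lner sequence} is a sequence of non-empty finite sets $F_n\subset\Gamma$ for which there are integers $r_n\to\infty$ and a constant $L$ with
$$F_n\subset B_{r_n},\qquad |F_ns\,\triangle\,F_n|\le \frac{L}{r_n}|F_n|\quad\text{for all } s\in S.$$
\end{defn}

In a group of polynomial growth a subsequence of the balls has this property. Tessera \cite{Te11} (see also \cite{CTV07}) proved that controlled F\o lner sequences exist in all polycyclic groups, in the Baumslag--Solitar groups $BS(1,m)$, and in the lamplighter groups $\Lambda\wr\ZZ$ with $\Lambda$ finite. For all these groups we obtain a complete classification.

\begin{thm}\label{thm:main}
Suppose that $\Gamma$ has a controlled F\o lner sequence. Two free infinite actions of $\Gamma$ are approximately conjugate if and only if their hyperbolic parts are conjugate.

In particular, two free ergodic infinite actions are approximately conjugate if and only if they are conjugate or are both parabolic.
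\end{thm}

So an ergodic action is either as flexible as in the Ornstein--Weiss theorem, or is determined by its approximate conjugacy class. When $\Gamma$ has polynomial growth, the two cases are separated by an explicit rate of recurrence.

\begin{thm}\label{thm:growth}
Suppose that $\Gamma$ has polynomial growth of degree $D$. Let $\alpha$ be a free action and let $f\in L^1(X,\lambda)$ be strictly positive. Then, modulo null sets,
$$X_h=\Big\{x:\ \sup_{n\ge1}\ \frac1{n^{D-1}}\sum_{|g|\le n}f(\alpha^gx)<\infty\Big\}.$$
\end{thm}

For $\Gamma=\ZZ$ this set is the dissipative part. That case is the subject of \cite{HL26}, and we claim no novelty for it. For $\ZZ^d$ with $d\ge2$ the hyperbolic actions form a far richer class. We will see that approximate conjugacy is then not a Borel relation, and that the elementwise conservative ergodic actions fall into a continuum of classes.

Some hypothesis beyond amenability is needed in Theorem \ref{thm:main}. Its ``if'' direction holds for every finitely generated amenable group, but its ``only if'' direction fails for $\ZZ\wr\ZZ$. We do not obtain a classification for general amenable groups.

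\subsection{Organization of the paper}

In \S\ref{sec:class} we derive Theorem \ref{thm:main} from an absorption theorem for parabolic actions and a local rigidity theorem for hyperbolic ones, and then prove these two results. Theorem \ref{thm:growth} is proved in \S\ref{sec:growth}. The examples just mentioned are constructed in \S\ref{sec:examples}.

\section{A classification theorem for groups with controlled F\o lner sequences}\label{sec:class}

All sets are Borel, and null sets are discarded freely. We write $\alpha\sqcup\beta$ for the disjoint union of two actions and $\alpha\cong\beta$ for conjugacy by a measure preserving isomorphism. We write $\alpha\preceq\beta$ if $\alpha$ is conjugate to the restriction of $\beta$ to an invariant set. For $Q\subset\Gamma$ and $V\subset X$ let $\alpha^QV=\bigcup_{q\in Q}\alpha^qV$.

Each direction of Theorem \ref{thm:main} comes from one of the following results.

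\begin{thm}[Absorption]\label{thm:absorb}
Let $\Gamma$ be amenable. If $\alpha$ is a free infinite action and $\pi$ is a free parabolic action, then $\pi\sqcup\alpha\approx\alpha$.
\end{thm}

\begin{thm}[Local rigidity]\label{thm:rigid}
Suppose that $\Gamma$ has a controlled F\o lner sequence. Let $\alpha$ be an action on $X$, let $A\subset X_h$ have finite measure, and let $\epsilon>0$. There is $\delta>0$ with the following property. For every action $\beta$ on $X$ with $d(\alpha,\beta)<\delta$, there is an $\alpha$-invariant set $Y$ such that
$$\lambda(A\setminus Y)<\epsilon\qquad\text{and}\qquad\alpha|_Y\preceq\beta.$$
\end{thm}

Neither action in Theorem \ref{thm:rigid} is assumed to be free. The theorem implies that an ergodic hyperbolic action is conjugate to every ergodic action sufficiently close to it.

\subsection{The parabolic and hyperbolic parts}

We will often use that $b(E\cup E')\le b(E)+b(E')$ and $b(E)\le|S|\lambda(E)$.

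\begin{lem}\label{lem:cap}
Let $A,A_1,A_2,\ldots$ be sets of finite measure.
\begin{enumerate}
\item If $A\subset\bigcup_nA_n$ then $\capa(A)\le\sum_n\capa(A_n)$.
\item $\capa(A)=0$ if and only if $A\subset X_p$. The set $X_p$ is invariant.
\item If $A\subset X_h$ and $\eta>0$, there is $\kappa>0$ such that $\lambda(A\cap E)<\eta$ for every set $E$ of finite measure with $b(E)<\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $E_n\supset A_n$ have finite measure. Then
$$\capa(A)\le b(A\cup E_1\cup\dots\cup E_m)\le\sum_{n\le m}b(E_n)+|S|\,\lambda\Big(A\setminus\bigcup_{n\le m}E_n\Big).$$
The last term tends to $0$ as $m\to\infty$. Now take the infimum over the sets $E_n$.

(2) An essential union is a countable union, so the first claim follows from (1). If $A\subset E$ and $s\in S$, then $\lambda(\alpha^sA\setminus E)\le b(E)$. Hence $\capa(\alpha^sA)\le(1+|S|)\capa(A)$, which gives invariance.

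(3) Otherwise there are sets $E_n$ of finite measure with $b(E_n)<2^{-n}$ and $\lambda(A\cap E_n)\ge\eta$. The set $A'=A\cap\limsup_nE_n$ has measure at least $\eta$. By (1), $\capa(A')\le\sum_{n\ge m}2^{-n}$ for every $m$. Thus $A'\subset X_p$, a contradiction.
\end{proof}

If $Y$ is invariant then $b(E\cap Y)\le b(E)$, so the capacity of a subset of $Y$ can be computed inside $Y$. It follows that the hyperbolic part of $\alpha|_Y$ is $Y\cap X_h$, and that
\begin{equation}\label{eq:hereditary}
\alpha\preceq\beta\ \Longrightarrow\ \alpha_h\preceq\beta_h.
\end{equation}
An invariant set of finite measure has zero capacity. Therefore $\lambda(X_h)$ is either $0$ or $\infty$.

\subsection{Comparing actions}

The next lemma is an instance of two general facts about Tarski's cardinal algebras \cite{Ta49}. We include a proof for completeness.

\begin{lem}\label{lem:compare}
\begin{enumerate}
\item If $\alpha\preceq\beta$ and $\beta\preceq\alpha$, then $\alpha\cong\beta$.
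\item If $\alpha_1\sqcup\dots\sqcup\alpha_m\preceq\beta$ for every $m$, then $\bigsqcup_{n\ge1}\alpha_n\preceq\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply the Schr\"oder--Bernstein construction to the two embeddings. All the sets it produces are invariant.

For (2) we first prove the following claim: \emph{if $\rho\sqcup\sigma_m\preceq\beta$ for all $m\ge1$, then $\beta\cong\rho\sqcup\beta'$ for some $\beta'$ with $\sigma_m\preceq\beta'$ for all $m$.} We use the same letter for an action and its underlying space.

Write $\beta\cong\rho\sqcup\beta''$ and choose embeddings $\theta_m:\rho\sqcup\sigma_m\to\rho\sqcup\beta''$. For $x\in\sigma_m$, follow the sequence $\theta_mx,\theta_m^2x,\ldots$ as long as it stays in $\rho$. The points for which it arrives in $\beta''$ form an invariant set, which the arrival map embeds in $\beta''$. Let $\tau_m$ be the rest of $\sigma_m$. The sets $\theta_m^k\tau_m$, $k\ge1$, are disjoint copies of $\tau_m$ inside $\rho$. Therefore $\rho\cong\tau_m\sqcup\rho$.

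Apply these isomorphisms successively, along a sequence of indices $m$ in which every positive integer occurs infinitely often. This produces infinitely many disjoint copies of $\tau=\bigsqcup_m\tau_m$ inside $\rho$, so $\rho\cong\rho\sqcup\tau$. The claim follows with $\beta'=\tau\sqcup\beta''$.

Starting from $\beta_0=\beta$, the claim gives inductively $\beta_{n-1}\cong\alpha_n\sqcup\beta_n$, with $\alpha_{n+1}\sqcup\dots\sqcup\alpha_m\preceq\beta_n$ for all $m>n$. We obtain pairwise disjoint copies of all the $\alpha_n$ inside $\beta$.
\end{proof}

\subsection{Applying absorption and local rigidity}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorems \ref{thm:absorb} and \ref{thm:rigid}]
Let $\alpha$ and $\beta$ be free infinite actions, and suppose that $\alpha_h\cong\beta_h$. If the hyperbolic parts are null, then $\alpha\approx\alpha\sqcup\beta\approx\beta$ by Theorem \ref{thm:absorb}. Otherwise they have infinite measure, and the same theorem gives
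$$\alpha=\alpha_p\sqcup\alpha_h\approx\alpha_h\cong\beta_h\approx\beta_p\sqcup\beta_h=\beta.$$

Conversely, suppose that $\alpha\approx\beta$. Choose sets $A_n$ of finite measure increasing to $X_h$. Applying Theorem \ref{thm:rigid} to conjugates of $\beta$, we find $\alpha$-invariant sets $Y_n$ with $\lambda(A_n\setminus Y_n)<2^{-n}$ and $\alpha|_{Y_n}\preceq\beta$. The invariant sets
$$Z_m=X_h\cap\bigcap_{n\ge m}Y_n$$
increase with $m$, and their union is conull in $X_h$ by the Borel--Cantelli lemma. By \eqref{eq:hereditary}, $\alpha|_{Z_m}\preceq\beta_h$ for every $m$. Lemma \ref{lem:compare}(2), applied to the successive differences of the $Z_m$, gives $\alpha_h\preceq\beta_h$. By symmetry $\beta_h\preceq\alpha_h$, so $\alpha_h\cong\beta_h$ by Lemma \ref{lem:compare}(1).

The last assertion holds because an ergodic action is either parabolic or hyperbolic.
\end{proof}

\subsection{Absorbing a parabolic action}

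For a finite set $Q\subset\Gamma$ let $b(Q)$ be the number of pairs $(s,q)\in S\times Q$ with $sq\notin Q$. We call $\alpha^QV$ a \emph{tower} if the sets $\alpha^qV$, $q\in Q$, are pairwise disjoint.

We use two standard results. First, the orbit relation of a non-singular action of a countable amenable group is, modulo null sets, an increasing union of finite Borel equivalence relations \cite{OW80,CFW81}. Second, a Borel graph of bounded degree has a proper Borel colouring with finitely many colours, and hence a maximal independent set which is Borel \cite{KST99}.

\begin{lem}\label{lem:towers}
Let $\Gamma$ be amenable, let $\alpha$ be free, let $\lambda(E)<\infty$ and let $\delta>0$. Then $E$ is a countable disjoint union of towers $\alpha^{Q_k}V_k$ with
$$\sum_kb(Q_k)\lambda(V_k)\le b(E)+\delta.$$
\end{lem}

\begin{proof}
Let $\cR_m$ be finite equivalence relations on $E$ increasing to the restriction of the orbit relation to $E$. By dominated convergence, for large $m$ we have
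$$\sum_{s\in S}\lambda\big(\{x\in E:(x,\alpha^sx)\notin\cR_m\}\big)\le b(E)+\delta.$$
Choose a Borel transversal $V$ of $\cR_m$. Partition it into sets $V_k$ on which the finite set $\{g:(v,\alpha^gv)\in\cR_m\}$ takes a constant value $Q_k$. Since the action is free, the sets $\alpha^{Q_k}V_k$ are towers, and the left side above equals $\sum_kb(Q_k)\lambda(V_k)$.
\end{proof}

Let $\pi$ be an action on $(P,\lambda)$, let $E\subset P$, and let $j:E\to X$ be a measure preserving injection. Define
$$Z_s(j)=\{x\in E:\ \pi^sx\notin E\ \text{ or }\ j\pi^sx\ne\alpha^sjx\},\qquad \Delta(j)=\sum_{s\in S}\lambda(Z_s(j)).$$

\begin{lem}\label{lem:embed}
Let $\Gamma$ be amenable, let $\pi$ be free, and let $\alpha$ be free and infinite. Suppose that $E\subset P$ and $N\subset X$ have finite measure, and let $\delta>0$. Then there is a measure preserving injection $j:E\to X\setminus N$ with $\Delta(j)\le b(E)+\delta$.
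\end{lem}

\begin{proof}
Decompose $E$ into towers $\pi^{Q_k}V_k$ as in Lemma \ref{lem:towers}. We embed them one at a time. Let $N_k$ be the union of $N$ and the images of the earlier towers. It has finite measure, so $X\setminus\alpha^{Q_k^{-1}}N_k$ has infinite measure.

Join $y$ to $\alpha^{q^{-1}q'}y$ for all distinct $q,q'\in Q_k$. This Borel graph has bounded degree and no loops. In a finite Borel colouring of it, some colour class meets $X\setminus\alpha^{Q_k^{-1}}N_k$ in a set of infinite measure. Choose $W_k$ in that set with $\lambda(W_k)=\lambda(V_k)$. Then $\alpha^{Q_k}W_k$ is a tower disjoint from $N_k$.

Let $j:V_k\to W_k$ be a measure preserving isomorphism, and put $j\pi^qv=\alpha^qjv$ for $q\in Q_k$ and $v\in V_k$. The point $\pi^qv$ can lie in $Z_s(j)$ only if $sq\notin Q_k$. Hence $\Delta(j)\le\sum_kb(Q_k)\lambda(V_k)$.
\end{proof}

The proof of absorption is now an Eilenberg swindle.

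\begin{proof}[Proof of Theorem \ref{thm:absorb}]
Fix $\epsilon>0$. Every subset of $P$ of finite measure has zero capacity. So we can choose sets $\emptyset=E_0\subset E_1\subset E_2\subset\cdots$ of finite measure, with union $P$, such that $b(E_n)<2^{-n}\epsilon$. Lemma \ref{lem:embed} provides measure preserving injections $j_n:E_n\to X$, $n\ge1$, with pairwise disjoint images and $\sum_n\Delta(j_n)<2\epsilon$.

Define $\Psi:P\sqcup X\to X$ by
$$\Psi(z)=\begin{cases}j_nz&\text{if } z\in E_n\setminus E_{n-1},\\ j_{n+1}x&\text{if } z=j_nx\text{ with }x\in E_n,\\ z&\text{if } z\in X\setminus\bigcup_nj_nE_n.\end{cases}$$
Since $j_nE_n$ is the disjoint union of $j_n(E_n\setminus E_{n-1})$ and $j_nE_{n-1}$, this is a measure preserving isomorphism. Fix $s\in S$. We list the points $z$ at which the identity $\Psi(\pi\sqcup\alpha)^sz=\alpha^s\Psi z$ can fail.
\begin{itemize}
\item Let $z\in E_n\setminus E_{n-1}$. The identity holds unless $z\in Z_s(j_n)$ or $\pi^sz\in E_{n-1}$. In the second case $\pi^sz\in Z_{s^{-1}}(j_{n-1})$.
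\item Let $z=j_nx$. If $x\notin Z_s(j_n)\cup Z_s(j_{n+1})$, then both sides equal $j_{n+1}\pi^sx$.
\item Let $z\in X\setminus\bigcup_nj_nE_n$. The identity holds unless $\alpha^sz=j_nx$ for some $n$ and $x$. In that case $x\in Z_{s^{-1}}(j_n)$, since otherwise $z$ would lie in $j_nE_n$.
\end{itemize}
Summing over $s$ and $n$ gives $d(\pi\sqcup\alpha,\Psi^{-1}\alpha\Psi)\le5\sum_n\Delta(j_n)<10\epsilon$.
\end{proof}

\subsection{Local rigidity of the hyperbolic part}

Let $\alpha,\beta$ be actions on $X$ with $d=d(\alpha,\beta)<\infty$. We study the parts of the orbits along which they agree. For $x\in X$ let $K(x)\subset\Gamma$ be the set of all products $s_k\cdots s_1$, with $k\ge0$ and $s_i\in S$, for which there are points $x=x_0,x_1,\ldots,x_k$ satisfying
$$x_i=\alpha^{s_i}x_{i-1}=\beta^{s_i}x_{i-1}\qquad(1\le i\le k).$$
Such paths can be concatenated and reversed. Hence $e\in K(x)$, and for every $g\in K(x)$,
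\begin{equation}\label{eq:K}
\alpha^gx=\beta^gx\qquad\text{and}\qquad K(\alpha^gx)=K(x)g^{-1}.
\end{equation}
Testing a single geodesic word for $g$ shows that
\begin{equation}\label{eq:Kbound}
\lambda\big(\{x:g\notin K(x)\}\big)\le|g|\,d.
\end{equation}
Let $F_n,r_n,L$ be as in Definition \ref{def:controlled}, and put
$$u_n(x)=\frac{|F_n\setminus K(x)|}{|F_n|}.$$
The point of the next lemma is that its bound does not depend on $n$. Its proof is a variant of the averaging argument of Coulhon and Saloff-Coste \cite{CS93}.

\begin{lem}\label{lem:energy}
The function $u_n$ is integrable, and
$$\sum_{s\in S}\int|u_n(\alpha^sx)-u_n(x)|\,d\lambda(x)\le(2L|S|+1)\,d.$$
\end{lem}

\begin{proof}
By \eqref{eq:Kbound}, $\int u_n\,d\lambda\le r_nd$. As $0\le u_n\le1$, the pairs $(s,x)$ with $\alpha^sx\ne\beta^sx$ contribute at most $d$ to the sum. If $\alpha^sx=\beta^sx$, then \eqref{eq:K} gives $u_n(\alpha^sx)=|F_ns\setminus K(x)|/|F_n|$, and so
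$$|u_n(\alpha^sx)-u_n(x)|\le\frac{|(F_ns\,\triangle\,F_n)\setminus K(x)|}{|F_n|}.$$
The elements of $F_ns\,\triangle\,F_n$ have length at most $2r_n$. By \eqref{eq:Kbound}, the integral of the right side is at most $(L/r_n)\cdot2r_nd=2Ld$.
\end{proof}

Passing to a subsequence, we may assume that $u_n$ converges weak-$*$ in $L^\infty(X)$ to a function $u$. Let
$$C=\{x:u(x)<1/2\}.$$

\begin{lem}\label{lem:giant}
The restriction of $\alpha$ to $\alpha^\Gamma C$ is conjugate to the restriction of $\beta$ to $\beta^\Gamma C$.
\end{lem}

\begin{proof}
Fix $\gamma\in\Gamma$, let $\rho$ be either $\alpha$ or $\beta$, and put $N=\{x:\gamma\notin K(x)\}$. We claim that $K(x)$ and $K(\rho^\gamma x)\gamma$ are disjoint for $x\in N$. Indeed, suppose that $g$ lies in both, and put $y=\rho^gx=\rho^{g\gamma^{-1}}\rho^\gamma x$. Applying \eqref{eq:K} at $x$ and at $\rho^\gamma x$ gives
$$K(x)g^{-1}=K(y)=K(\rho^\gamma x)\gamma g^{-1}.$$
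Thus $K(x)=K(\rho^\gamma x)\gamma$ contains $\gamma$, a contradiction.

It follows that for $x\in N$,
$$|F_n|\le|F_n\setminus K(x)|+|F_n\gamma^{-1}\setminus K(\rho^\gamma x)|.$$
Since $|F_n\gamma^{-1}\,\triangle\,F_n|\le|\gamma|L|F_n|/r_n$, we obtain
$$u_n(x)+u_n(\rho^\gamma x)\ge1-\frac{|\gamma|L}{r_n}\qquad(x\in N).$$
Composition with $\rho^\gamma$ is weak-$*$ continuous, so $u+u\circ\rho^\gamma\ge1$ almost everywhere on $N$. In particular, for almost every $x\in N$ the points $x$ and $\rho^\gamma x$ are not both in $C$. In view of \eqref{eq:K}, we have shown that for almost every $x\in C$ and all $\gamma$,
\begin{equation}\label{eq:agree}
\alpha^\gamma x\in C\ \text{ or }\ \beta^\gamma x\in C\quad\Longrightarrow\quad\alpha^\gamma x=\beta^\gamma x.
\end{equation}

Let $x,x'\in C$. Applying \eqref{eq:agree} with $\gamma=h^{-1}g$ shows that $\alpha^gx=\alpha^hx'$ if and only if $\beta^gx=\beta^hx'$. Therefore
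$$\Phi(\alpha^gx)=\beta^gx\qquad(g\in\Gamma,\ x\in C)$$
is a well-defined equivariant bijection from $\alpha^\Gamma C$ to $\beta^\Gamma C$. On $\alpha^gC$ it coincides with $\beta^g\alpha^{g^{-1}}$, so it preserves the measure.
\end{proof}

It remains to show that $C$ is large, and this is where hyperbolicity is used.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Choose $\eta>0$ with $2\eta(\lambda(A)+1)<\epsilon$. Let $\kappa$ be given by Lemma \ref{lem:cap}(3) for $A$ and $\eta$, and put
$$\delta=\frac{\eta\kappa}{2L|S|+1}.$$
Suppose that $d(\alpha,\beta)<\delta$. Fix $n$. For $t>0$ the set $E_t=\{u_n>t\}$ has finite measure. By Fubini's theorem and Lemma \ref{lem:energy},
$$2\int_0^1b(E_t)\,dt=\sum_{s\in S}\int|u_n(\alpha^sx)-u_n(x)|\,d\lambda(x)<\eta\kappa.$$
Hence $b(E_t)<\kappa$ for some $t\in(0,\eta)$. For this $t$ we have $\lambda(A\cap E_t)<\eta$, and so
$$\int_Au_n\,d\lambda\le\eta\lambda(A)+\eta.$$
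This holds for every $n$, so it holds for the limit $u$. Consequently
$$\lambda(A\setminus C)\le2\int_Au\,d\lambda<\epsilon.$$
By Lemma \ref{lem:giant}, the set $Y=\alpha^\Gamma C$ has the required properties.
\end{proof}

\section{The hyperbolic part for groups of polynomial growth}\label{sec:growth}

In this section $\Gamma$ has polynomial growth of degree $D\ge1$. By the theorems of Gromov \cite{Gr81} and Bass \cite{Ba72}, the ratio $|B_n|/n^D$ is bounded above and away from zero for $n\ge1$. The constants $c_1,c_2,c_3>0$ below depend only on $\Gamma$ and $S$. Theorem \ref{thm:growth} is an ergodic analogue of the Meyers--Ziemer description \cite{MZ77} of the measures on Euclidean space which are dominated by perimeter.

\subsection{A boxing inequality}

We need a discrete form of Gustin's inequality \cite{Gu60}, which is proved by the usual stopping argument.

\begin{lem}\label{lem:boxing}
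Let $Z\subset\Gamma$ satisfy $|Z\cap B_nz|\le Mn^{D-1}$ for all $z\in Z$ and $n\ge1$. Then $|Q\cap Z|\le c_1M\,b(Q)$ for every finite $Q\subset\Gamma$.
\end{lem}

\begin{proof}
For $z\in Q\cap Z$ let $n=n(z)$ be the least positive integer with $|Q\cap B_nz|\le|B_n|/2$. By minimality,
$$|Q\cap B_nz|\ge\frac{|B_{n-1}|}2\ge\frac{|B_n|}{2(|S|+1)}.$$
So there are at least $|B_n|^2/(4|S|+4)$ pairs $(p,q)$ with $p\in Q\cap B_nz$ and $q\in B_nz\setminus Q$.

Fix a geodesic word for each element of $B_{2n}$. The word for $qp^{-1}$ defines a path from $p$ to $q$ inside $B_{3n}z$, and this path contains a step from some $y\in Q$ to $sy\notin Q$. The pair $(p,q)$ is determined by $y$, by $qp^{-1}$, and by the position of the step in the path. Each step is therefore used by at most $2n|B_{2n}|$ pairs. Hence
$$\big|\{(s,y)\in S\times(Q\cap B_{3n}z):sy\notin Q\}\big|\ge c_2n^{D-1}.$$

Select greedily, in order of decreasing radius, a maximal disjoint family $B_{3n_i}z_i$ among the balls $B_{3n(z)}z$. The balls $B_{6n_i}z_i$ cover $Q\cap Z$. Thus
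$$|Q\cap Z|\le M\sum_i(6n_i)^{D-1}\le6^{D-1}c_2^{-1}M\,b(Q).\qedhere$$
\end{proof}

\subsection{Capacity and the growth of ergodic sums}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Write
$$S_nf(x)=\sum_{|g|\le n}f(\alpha^gx),\qquad f^*=\sup_{n\ge1}n^{1-D}S_nf.$$

We first show that $\{f^*<\infty\}\subset X_h$. This set is the union of the sets $A_m=\{f\ge1/m,\ f^*\le m\}$, which have finite measure. For each $v\in X$, the set $Z_v=\{g:\alpha^gv\in A_m\}$ satisfies the hypothesis of Lemma \ref{lem:boxing} with $M=m^2$. Let $E$ have finite measure, and decompose it into towers by Lemma \ref{lem:towers}. Then
$$\lambda(A_m\cap E)=\sum_k\int_{V_k}|Q_k\cap Z_v|\,d\lambda(v)\le c_1m^2(b(E)+\delta).$$
As $\delta$ is arbitrary, $\lambda(A)\le c_1m^2\capa(A)$ for every $A\subset A_m$. Hence $A_m\cap X_p$ is null.

Next we show that $\{f^*=\infty\}\subset X_p$. Fix $t>0$ and $N\ge1$, and let $U_n=\{S_nf>tn^{D-1}\}$. These sets have finite measure. For $n=N,N-1,\ldots,1$ in turn, choose a Borel set $V_n\subset U_n$ which is maximal subject to $\alpha^{B_n}V_n$ being a tower disjoint from the towers already chosen. By disjointness,
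$$t\sum_nn^{D-1}\lambda(V_n)\le\sum_n\int_{V_n}S_nf\,d\lambda\le\|f\|_1.$$
By maximality, $U_1\cup\dots\cup U_N\subset\bigcup_n\alpha^{B_{2n}}V_n$.

By the pigeonhole principle there is an integer $k_n\in[2n,3n)$ with
$$b(B_{k_n})\le|S|\,|B_{k_n+1}\setminus B_{k_n}|\le\frac{|S|\,|B_{3n}|}n\le c_3n^{D-1}.$$
For any finite $Q\subset\Gamma$ and any $V$ of finite measure we have $b(\alpha^QV)\le b(Q)\lambda(V)$. Therefore
$$\capa(U_1\cup\dots\cup U_N)\le\sum_nb(B_{k_n})\lambda(V_n)\le\frac{c_3\|f\|_1}t.$$
If $A\subset\{f^*=\infty\}$ has finite measure, then
$$\capa(A)\le\frac{c_3\|f\|_1}t+|S|\,\lambda\big(A\setminus(U_1\cup\dots\cup U_N)\big).$$
Letting $N\to\infty$ and then $t\to\infty$ gives $\capa(A)=0$.
\end{proof}

\section{Approximate conjugacy classes: some examples}\label{sec:examples}

In the first two examples $\Gamma=\ZZ^d$ with $d\ge2$, equipped with its standard generators. Parabolic ergodic actions are easy to find. Let the first generator act by a conservative ergodic infinite measure preserving transformation of one space, and let the other generators act freely and ergodically on a probability space. By Theorem \ref{thm:growth} the product action is parabolic, and by Theorem \ref{thm:main} all actions obtained in this way are approximately conjugate. We now turn to hyperbolic actions.

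\begin{example}
Approximate conjugacy of ergodic $\ZZ^d$-actions is at least as complicated as conjugacy of ergodic probability preserving transformations.

Let $T$ be such a transformation of a non-atomic space $Y$. Define $\alpha_T$ on $Y\times\ZZ^{d-1}$ by letting the first generator act by $T$ on $Y$ and the others by translation on $\ZZ^{d-1}$. This action is free and ergodic. For $f(y,k)=2^{-|k|}$ we have $S_nf=O(n)$, so it is hyperbolic by Theorem \ref{thm:growth}. The ergodic components of the first generator are copies of $T$. Theorem \ref{thm:main} therefore gives
$$\alpha_T\approx\alpha_{T'}\iff T\cong T'.$$
Foreman, Rudolph and Weiss \cite{FRW11} proved that conjugacy of ergodic transformations is not a Borel relation. The map $T\mapsto\alpha_T$ is continuous for the weak topologies, so approximate conjugacy of $\ZZ^d$-actions is not Borel either.
\end{example}

\begin{example}
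There is a continuum of free, ergodic, elementwise conservative $\ZZ^d$-actions, no two of which are approximately conjugate. We use the standard cutting and stacking construction of rank-one actions (see \cite{Da01}).

Fix a real number $q\ge7$. Let $\gamma_1,\gamma_2,\ldots$ be non-zero vectors with $|\gamma_n|\le n$, such that every non-zero vector occurs infinitely often. Put
$$w_n=\big\lceil q^n/|\gamma_n|\big\rceil\gamma_n,\qquad G_n=\{g\in\ZZ^d:|g|\le3q^n\}.$$
Then $q^n\le|w_n|\le2q^n$. So $G_n$ and $G_n+w_{n+1}$ are disjoint, and $G_{n+1}$ contains their $1$-neighbourhoods.

Let $X_n=G_n\times\{0,1\}^{\{n+1,n+2,\ldots\}}$, with the product of $2^{-n}$ times counting measure and the fair Bernoulli measure. The maps
$$(g,x_{n+1},x_{n+2},\ldots)\mapsto(g+x_{n+1}w_{n+1},x_{n+2},\ldots)$$
are measure preserving embeddings $X_n\to X_{n+1}$. The union $X$ of the $X_n$ has infinite measure. Translating the first coordinate in $X_n$, for $n$ large, defines a free action $\alpha_q$ on $X$. Every orbit meets $A=\{0\}\times\{0,1\}^{\{1,2,\ldots\}}\subset X_0$, and on $A$ the orbit relation is tail equivalence. Hence $\alpha_q$ is ergodic.

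If $x\in X_m$ and $n>m$, then changing the coordinate $x_n$ amounts to translating $x$ by $\pm w_n$, a non-zero multiple of $\gamma_n$. Thus for each $\gamma\ne0$, every point of $X_m$ returns to $X_m$ under infinitely many multiples of $\gamma$. Since $\lambda(X_m)<\infty$, the action is elementwise conservative.

The returns of $x\in A$ to $A$ are the vectors $\sum_i(y_i-x_i)w_i$, where $y$ is tail equivalent to $x$. If $n$ is the last index with $y_n\ne x_n$, the norm of this vector lies between $q^n/2$ and $3q^n$. So exactly $2^n$ returns lie in $G_n$, and $S_n1_A(x)\asymp n^{\log2/\log q}$.

Hochman's ratio ergodic theorem \cite{Ho10} states that for a free ergodic $\ZZ^d$-action, the ratio of the sums of two integrable functions over the balls of a norm converges almost everywhere to the ratio of their integrals, provided the denominator has non-zero integral. Therefore $S_nf(x)\asymp n^{\log2/\log q}$ almost everywhere, for every strictly positive $f\in L^1$. The exponent is less than $d-1$, so $\alpha_q$ is hyperbolic. It is also a conjugacy invariant. By Theorem \ref{thm:main}, $\alpha_q\approx\alpha_{q'}$ only when $q=q'$.
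\end{example}

\begin{example}
Theorem \ref{thm:main} fails for $\Gamma=\Lambda\wr\ZZ$ whenever $\Lambda$ is an infinite finitely generated amenable group.

We generate $\Gamma$ by the shift $t^{\pm1}$ together with generators of the copy of $\Lambda$ at the origin. Let $\sigma$ be a free ergodic action of $\Lambda$ on a probability space $Y$, and put $X=\ZZ\times Y^\ZZ$. Let $t$ send $(k,y)$ to $(k+1,y)$. Let $a\in\Lambda$ act on $(k,y)$ by applying $\sigma^a$ to the coordinate $y_k$ only. This defines a free ergodic action $\alpha_\sigma$ of $\Gamma$.

Almost every $t$-orbit meets a given set of finite measure in a finite set. So $\capa(A)\ge\lambda(A)$ for every $A\subset\{k\}\times Y^\ZZ$, and $\alpha_\sigma$ is hyperbolic.

Let $\sigma'$ be another such action on $Y$, and let $\epsilon>0$. By the Ornstein--Weiss theorem \cite{OW87} there are automorphisms $\psi_k$ of $Y$ with $d(\sigma,\psi_k^{-1}\sigma'\psi_k)<2^{-|k|}\epsilon$. The map $\Psi(k,y)=(k,(\psi_iy_i)_{i\in\ZZ})$ commutes with $t$, and
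$$d(\alpha_\sigma,\Psi^{-1}\alpha_{\sigma'}\Psi)<3\epsilon.$$
Thus $\alpha_\sigma\approx\alpha_{\sigma'}$. On the other hand, the ergodic components of $\Lambda$ in $\alpha_\sigma$ are copies of $\sigma$. So $\alpha_\sigma\not\cong\alpha_{\sigma'}$ if, for instance, $\sigma$ and $\sigma'$ are Bernoulli shifts of different entropies.
\end{example}

For finitely generated amenable $\Lambda$, the classification of Theorem \ref{thm:main} therefore holds for $\Lambda\wr\ZZ$ exactly when $\Lambda$ is finite. We do not know where the dividing line lies among amenable groups in general.

\begin{question}
For which finitely generated amenable groups are approximately conjugate free hyperbolic actions always conjugate? Do groups of intermediate growth have this property?
\end{question}

\begin{thebibliography}{CFW81}

\bibitem[Ba72]{Ba72} H. Bass, \emph{The degree of polynomial growth of finitely generated nilpotent groups}. Proc. London Math. Soc. 25 (1972), 603--614.

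\bibitem[CFW81]{CFW81} A. Connes, J. Feldman and B. Weiss, \emph{An amenable equivalence relation is generated by a single transformation}. Ergodic Theory Dynam. Systems 1 (1981), 431--450.

\bibitem[CTV07]{CTV07} Y. de Cornulier, R. Tessera and A. Valette, \emph{Isometric group actions on Hilbert spaces: growth of cocycles}. Geom. Funct. Anal. 17 (2007), 770--792.

\bibitem[CS93]{CS93} T. Coulhon and L. Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}. Rev. Mat. Iberoamericana 9 (1993), 293--314.

\bibitem[Da01]{Da01} A. I. Danilenko, \emph{Funny rank-one weak mixing for nonsingular Abelian actions}. Israel J. Math. 121 (2001), 29--54.

\bibitem[El12]{El12} G. Elek, \emph{Finite graphs and amenability}. J. Funct. Anal. 263 (2012), 2593--2614.

\bibitem[FRW11]{FRW11} M. Foreman, D. J. Rudolph and B. Weiss, \emph{The conjugacy problem in ergodic theory}. Ann. of Math. 173 (2011), 1529--1586.

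\bibitem[Gr81]{Gr81} M. Gromov, \emph{Groups of polynomial growth and expanding maps}. Publ. Math. IH\'ES 53 (1981), 53--78.

\bibitem[Gu60]{Gu60} W. Gustin, \emph{Boxing inequalities}. J. Math. Mech. 9 (1960), 229--239.

\bibitem[HL26]{HL26} F. Hoareau and F. Le Ma\^itre, \emph{On the Rokhlin lemma for infinite measure-preserving bijections}. arXiv:2604.13802.

\bibitem[Ho10]{Ho10} M. Hochman, \emph{A ratio ergodic theorem for multiparameter non-singular actions}. J. Eur. Math. Soc. 12 (2010), 365--383.

\bibitem[KST99]{KST99} A. S. Kechris, S. Solecki and S. Todorcevic, \emph{Borel chromatic numbers}. Adv. Math. 141 (1999), 1--44.

\bibitem[MZ77]{MZ77} N. G. Meyers and W. P. Ziemer, \emph{Integral inequalities of Poincar\'e and Wirtinger type for BV functions}. Amer. J. Math. 99 (1977), 1345--1360.

\bibitem[OW80]{OW80} D. S. Ornstein and B. Weiss, \emph{Ergodic theory of amenable group actions. I: The Rohlin lemma}. Bull. Amer. Math. Soc. 2 (1980), 161--164.

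\bibitem[OW87]{OW87} D. S. Ornstein and B. Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}. J. Analyse Math. 48 (1987), 1--141.

\bibitem[Ta49]{Ta49} A. Tarski, \emph{Cardinal Algebras}. Oxford University Press, 1949.

\bibitem[Te11]{Te11} R. Tessera, \emph{Asymptotic isoperimetry on groups and uniform embeddings into Banach spaces}. Comment. Math. Helv. 86 (2011), 499--535.

\end{thebibliography}

\end{document}
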